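\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Three Buyers Suffice for Any Price Trajectory\\[.2cm] in a Sequential Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When identical items are sold one at a time to two fully informed buyers, equilibrium prices never rise (Gale and Stegeman). Narayan, Prebet and Vetta showed that this fails for three buyers: for every tie-breaking rule, they gave an auction in which the price rises once and then falls to zero. We prove that three buyers with weakly decreasing marginal values can produce any pattern of prices whatsoever. For every tie-breaking rule and all non-negative numbers $p_1,\dots,p_m$, there is such an auction, with $O(m^2)$ items, whose price trajectory is exactly $(p_1,\dots,p_m,0,\dots,0)$. When the prescribed prices are positive and have bounded ratio, $O(m)$ items suffice, so prices can rise strictly throughout a constant fraction of an auction. We also determine when a single auction yields the prescribed trajectory however its ties are broken: this is possible if and only if no positive price comes after a zero price. The results hold for first-price and for second-price auctions.
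\end{abstract}

\section{Introduction}\label{sec:intro}
A sequential auction sells identical items in successive rounds. For risk neutral, unit-demand buyers with independent private values, the classical theory predicts the same expected price in every round~\cite{Web83,MW00}. Observed prices tend instead to fall. Ashenfelter~\cite{Ash89} reported this for wine, and the phenomenon is now known as the {\em declining price anomaly}.

Gale and Stegeman~\cite{GS01} showed that strategic behaviour alone can account for it. In their model, two buyers with multiunit demands have full information, and prices weakly decrease in the equilibrium that survives the iterative deletion of weakly dominated strategies. The two-buyer model has since been studied further, notably with regard to efficiency~\cite{ALV20,AV20}. With more buyers, a loser cares about who wins, so each round is an auction with externalities. Paes Leme, Syrgkanis and Tardos~\cite{PST12} described its equilibria by an ascending price mechanism.

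Using this description, Narayan, Prebet and Vetta~\cite{NPV19} proved that for every tie-breaking rule there is a sequential auction with non-monotonic prices. Their instance, found by computer search, has three buyers with decreasing marginal values and eight items, and its prices are $(15,17,0,0,0,0,0,0)$. To our knowledge this is the strongest earlier result on rising prices in the model. It leaves room for a weaker form of the anomaly. The price rises just once, and by a small amount. Moreover, the rise vanishes under other tie-breaking rules, for which two of the buyers must be relabelled. Random instances rarely show any rise at all~\cite{NPV19}. One might therefore hope that rises are always short, or small, or removable by breaking ties differently. We show that none of this is true.

\subsection{Results and Overview of the Paper}
Section~\ref{sec:model} presents the model, which is that of~\cite{NPV19}. Section~\ref{sec:family} defines a family of three-buyer auctions with weakly decreasing marginal values, and solves most of its subgames in closed form.

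Section~\ref{sec:any} contains our main result, Theorem~\ref{thm:any}. For {\bf any} tie-breaking rule and {\bf any} non-negative numbers $p_1,\dots,p_m$, some auction in the family has, after rescaling, the price trajectory
\[(p_1,\dots,p_m,0,\dots,0).\]
It has $O(m^2)$ items, whatever the values of the $p_k$. The final zeros cannot simply be omitted, since the price never rises in the last round (Proposition~\ref{prop:last}). If the $p_k$ are positive and $\rho=\max_k p_k/\min_k p_k$, then $O(m\rho)$ items also suffice (Theorem~\ref{thm:linear}). Hence the longest possible run of strictly rising prices in a $T$-item auction has length $\Theta(T)$.

In Section~\ref{sec:all} we reverse the quantifiers and ask for one auction that works however its ties are broken, even when the choice depends on the whole history. Theorem~\ref{thm:all} gives the exact answer: such an auction exists if and only if no positive $p_k$ comes after a zero. For these auctions the prices are also stable under small perturbations of the valuations (Corollary~\ref{cor:open}). All of these results use three buyers, which is the fewest possible by~\cite{GS01}.

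We borrow several ideas. The large buyer in our construction acts as a monopsonist facing a residual supply, as in Rodriguez~\cite{Rod09}. The partial sums that solve our subgames are of the kind used by Ahunbay and Vetta~\cite{AV20} to bound utilities in two-buyer auctions. The three-vertex graph $H$ of Section~\ref{sec:lower}, and the device of relabelling two buyers to suit a tie-breaking rule, come from~\cite{NPV19}.

\section{The Sequential Auction Model}\label{sec:model}
There are $T$ identical items, and one is sold in each round. Buyer~$i$ has value $V_i(k)=\sum_{j=1}^k v_i(j)$ for $k$ items, where the marginal values $v_i(j)$ are non-negative. The auction is {\em concave} if each $v_i$ is weakly decreasing. All valuations are common knowledge.

A {\em node} $x$ lists the number $x_i$ of items that each buyer has won so far, and $r(x)=T-\sum_i x_i$ items remain. The node is a {\em sink} if $r(x)=0$. Otherwise a win by buyer~$i$ leads to the child $x+e_i$. The {\em payoff} $\Pi_i(x)$ is the value of buyer~$i$ for its final allocation, less the payments it makes from $x$ onwards. So $\Pi_i(x)=V_i(x_i)$ at a sink, and the other payoffs are computed from the sinks upwards as follows.

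\subsection{Dropout Bids and Tie-Breaking}\label{sec:dropout}
At a non-sink node $x$, the most that buyer~$i$ would pay to win in place of buyer~$j$ is
\[w_{ij}=\Pi_i(x+e_i)-\Pi_i(x+e_j).\]
We view $w_{ij}$ as the weight of an arc $(i,j)$ in a complete directed graph on the buyers. The {\em weight} of a cycle or a walk is the least weight of its arcs.

In the ascending price mechanism, the price rises from zero, and buyer~$i$ stays for as long as $w_{ij}$ exceeds the price for some buyer~$j$ who is still present. The buyers who stay at a price $q$ are thus those who start an infinite walk of weight greater than $q$. So the {\em dropout bid} $\beta_i$ is the largest weight of an infinite walk from $i$, or zero if that weight is negative. The {\em price} at $x$ is $p(x)=\max_i\beta_i$. Equivalently, it is the largest weight of a cycle, or zero if that weight is negative.

The {\em overbidding graph} at $x$ has a vertex for each buyer with $\beta_i=p(x)$, and contains the arc $(i,j)$ when $w_{ij}>p(x)$. It is acyclic. Its sources, that is, its vertices with no incoming arc, are the {\em eligible} winners. If $\beta_i=p(x)$ and $w_{ji}>p(x)$, then $\beta_j=p(x)$ too. Hence buyer~$i$ is eligible if and only if
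\begin{equation}\label{eq:eligible}
\beta_i=p(x)\qquad\text{and}\qquad w_{ji}\le p(x)\ \text{ for all } j\ne i.
\end{equation}
If buyer~$i$ is chosen to win, then $\Pi_i(x)=\Pi_i(x+e_i)-p(x)$ and $\Pi_j(x)=\Pi_j(x+e_i)$ for $j\neq i$.

This is the outcome selected by the iterative deletion of weakly dominated strategies in first-price auctions~\cite{PST12}, and by the deletion of bids that are dominated by lower bids in second-price auctions~\cite{NPV19}. We take the recursion as our definition, so our results apply to both formats.

An {\em equilibrium} is a choice of an eligible winner in every subgame. The choice may depend on the entire sequence of earlier winners. A statement about the payoffs at a node is then asserted for every history that leads to it. The {\em price trajectory} is the sequence of $T$ prices on the equilibrium path. Following~\cite{NPV19}, a {\em tie-breaking rule} is a function $\tau$ that selects a source in each labelled directed acyclic graph. Applying $\tau$ to every overbidding graph gives one particular equilibrium. Multiplying all values by a positive constant multiplies all prices by that constant and changes no overbidding graph.

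\subsection{Basic Properties of Equilibria}\label{sec:basic}
In a concave auction, let $D_i$ be the number of positive marginal values of buyer~$i$. Its {\em remaining demand} at $x$ is $\delta_i(x)=\max(D_i-x_i,0)$, and it is {\em satiated} if $\delta_i(x)=0$. Its {\em residual supply} is
\[\sigma_i(x)=r(x)-\sum_{j\ne i}\delta_j(x).\]
When $\sigma_i(x)\ge0$ we put $\psi_i(x)=V_i(x_i+\sigma_i(x))$. This quantity is unchanged when an unsatiated rival of $i$ wins an item. It is also unchanged when $i$ wins an item, provided $\sigma_i(x)\ge1$.

\begin{lemma}\label{lem:basic}
Every equilibrium of a concave auction has the following properties, for each buyer~$i$.
\begin{enumerate}[(a)]
\item If $x$ is not a sink, then $\Pi_i(x)\ge\Pi_i(x+e_i)-p(x)$.
\item $V_i(x_i)\le\Pi_i(x)\le V_i(T)$. In particular, all arcs leaving a satiated buyer have weight zero, and its dropout bid is zero.
\item If $p(x)>0$, then $\Pi_i(x)\ge\Pi_i(x+e_j)$ for some unsatiated buyer $j\ne i$.
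\item If $\sigma_i(x)\ge0$, then $\Pi_i(x)\ge\psi_i(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is an equality for the winner, and follows from~\eqref{eq:eligible} for the losers.

Suppose $p(x)>0$. If $i$ loses, let $j$ be the winner. If $i$ wins, let $j$ be the second vertex of an infinite walk of weight $p(x)$ from $i$. In both cases $\Pi_i(x)\ge\Pi_i(x+e_j)$ and $\beta_j>0$. Together with (a), this shows that $\Pi_i(x)$ is always at least the payoff of $i$ at some child of $x$. The lower bound in (b) follows by induction, and the upper bound holds because prices are non-negative. As $\beta_j>0$, the buyer $j$ above is unsatiated, which gives (c).

Part (d) is a case of (b) if $\sigma_i(x)=0$. Otherwise it follows by induction, using (a) when $p(x)=0$ and (c) when $p(x)>0$.
\end{proof}

In the last round $w_{ij}=v_i(x_i+1)$ for every $j$, so the price is the second highest marginal value. This leads to one restriction that every trajectory obeys.

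\begin{proposition}\label{prop:last}
In every equilibrium of a concave auction, the last price is at most the price before it.
\end{proposition}
\begin{proof}
Let buyer $i$ win at a node $x$ with $r(x)=2$, and let $q=p(x+e_i)$. Some buyer $j\neq i$ has $v_j(x_j+1)\ge q$, with equality if it loses the last round. Whether it wins or loses that round, $\Pi_j(x)=V_j(x_j+1)-q$. By Lemma~\ref{lem:basic}(a,b), $\Pi_j(x)\ge V_j(x_j+1)-p(x)$. Hence $q\le p(x)$.
\end{proof}

\section{A Family of Three-Buyer Auctions}\label{sec:family}
Our buyers are called $M$, $A$ and $B$. We write nodes as $(z,a,b)$ and payoffs as $\Pi=(\Pi_M,\Pi_A,\Pi_B)$, and we call $z$ the {\em level} of the node.

Here is the idea. Buyer~$M$ wants every item, whereas $A$ and $B$ have limited demands. At first $M$ is content to let them be satiated and to take the remaining items for free, for a payoff $P$. But once $M$ owns $\ell$ items, where $\ell$ is $1$ or $2$, it does better by competing. To shut out $B$, it must then beat bids that exceed the marginal value of $B$. The total cost of doing so depends on the number $a$ of items held by $A$, and we will tune it so that $M$ gains a prescribed amount $y_a$ over $P$. These gains determine how much $M$ bids in the opening rounds, and therefore what $A$ has to pay to keep $M$ from winning.

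\subsection{The Valuations}\label{sec:valuations}
The parameters are $\ell\in\{1,2\}$, positive integers $m,d,L,R$, and real numbers $h>0$ and $y_0,\dots,y_{m-1}$, subject to
\begin{equation}\label{eq:parameters}
d\ge 8m,\qquad 2m\le y_a\le \frac d4,\qquad L\ge 2h,\qquad R\ge\Big(2+\frac4h\Big)\max(L,4d).
\end{equation}
Set $K=m+L$, $N=m+R$ and $T=N+d+\ell$. We write $u^+=\max(u,0)$. Take a number $t\in[d/4,d/2]$, to be fixed in Claim~\ref{cl:estimates}, and define
\[\varphi_k=m+\frac{d-1}{2}+\frac{1}{d}\Big(\binom m2-t\Big)-k-(k-d)^+\quad(0\le k\le d+m),\qquad
\Phi_a=\sum_{c=0}^{d-1}\varphi_{a+c}\quad(0\le a\le m).\]
Then $\Phi_m=-t$, and $\Phi_a-\Phi_{a+1}=\varphi_a-\varphi_{a+d}=d+a$ for $a<m$. Next put
\[\gamma_a=\frac{\Phi_a-y_a}{d-1}\quad(0\le a<m),\qquad\gamma_m=0,\qquad
g_a=h-\frac{\gamma_a-\varphi_{a+d}}{N-a}\quad(0\le a\le m).\]
Finally, let $\lambda=g_mR/L$ and
\[g_a=\lambda\,\frac{K-a}{N-a}\quad(m\le a\le K),\qquad g_a=0\quad(a>K).\]
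The two expressions for $g_m$ agree. Write $\Delta_a=h-g_a$ for all $a\ge0$. The marginal values of the buyers are:
\begin{center}
\begin{tabular}{|c|l|}
\hline
Buyer $M$ & $\lambda$ for the first $T-d-m$ items, $h+2$ for the next $m$, and $h+1$ for the last $d$\\ \hline
Buyer $A$ & $g_0,g_1,\dots,g_{K-1}$, followed by zeros\\ \hline
Buyer $B$ & $h$ for the first $d$ items, followed by zeros\\ \hline
\end{tabular}
\end{center}
Let $W=V_A(K)-V_A(m)$.

\begin{claim}\label{cl:estimates}
The following hold.
\begin{enumerate}[(a)]
\item For $a<m$ we have $\frac14<\gamma_a<2(m-a)\le y_a$ and $\varphi_a\ge \frac d2-1$.
\item $0<\Delta_0<\Delta_1<\dots<\Delta_m\le\min(\frac18,\frac h{16})$.
\item $\lambda>h+2$ and $W>hL/3$. Also $0<g_a-g_{a+1}\le1$ for $m\le a<K$.
\item The number $t$ can be chosen so that $\gamma_a\neq jg_a$ for all $0\le a<m$ and $1\le j\le d$.
\end{enumerate}
In particular, the auction is concave, with $D_A=K$ and $D_B=d$.
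\end{claim}
\begin{proof}
(a) The number $(d-1)(\gamma_a-\gamma_{a+1})$ equals $d+a+y_{a+1}-y_a$ if $a\le m-2$, and $d+a-t-y_a$ if $a=m-1$. Either way it lies in $[d/4,11d/8]$. As $d\ge8$, we get $\frac14<\gamma_a-\gamma_{a+1}<2$, which gives the bounds on $\gamma_a$. Moreover,
\begin{equation}\label{eq:phi0}
m+\frac d2-1\ \le\ \varphi_0\ \le\ \frac{17m}{16}+\frac d2,
\end{equation}
which gives the bound on $\varphi_a$.

(b) By~\eqref{eq:phi0}, $\varphi_d<0$ and $\varphi_{d+m}\ge-d$. So $\gamma_a-\varphi_{a+d}$ is positive for $a=0$ and at most $d$ for $a=m$. It increases by $2-(\gamma_a-\gamma_{a+1})>0$ at each step, while $N-a$ decreases. Hence $\Delta_a$ is positive and strictly increasing for $a\le m$, and $\Delta_m\le d/R\le h/(8h+16)$.

(c) By (b), $g_m\ge15h/16$. So $\lambda\ge\frac{15h}{16}(2+\frac4h)>h+2$, and
\[W\ \ge\ \sum_{a=m}^{K-1}\frac{\lambda(K-a)}{R}\ =\ \frac{g_m(L+1)}2\ >\ \frac{hL}3.\]
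For $m\le a<K$, since $N-K=R-L\ge R/2$,
\[0\ <\ g_a-g_{a+1}\ =\ \frac{\lambda(N-K)}{(N-a)(N-a-1)}\ \le\ \frac{2\lambda}{R}\ =\ \frac{2g_m}{L}\ \le\ 1.\]

(d) Raising $t$ by $\varepsilon$ lowers each $\varphi_k$ by $\varepsilon/d$, and lowers $\gamma_a$ by $\varepsilon/(d-1)$ for $a<m$. So it lowers $\Delta_a$ as well. Thus $\gamma_a-jg_a=\gamma_a+j\Delta_a-jh$ is strictly decreasing in $t$, and only finitely many values of $t$ must be avoided.
\end{proof}

We fix $t$ as in part (d).

\subsection{The Upper Levels}\label{sec:upper}
We now solve the subgames with $z\ge\ell$. Let $Q(k)=V_M(T-k)$, and extend $Q$ beyond $k=T$ by $Q(k+1)=Q(k)-\lambda$. Define
\[P=Q(K+d),\qquad F(z,k)=Q(k)-(T-k-z)h,\qquad G(z,a)=Q(a+d)-(T-a-d-z)g_a.\]
At the node $(z,a,b)$, the payoff of $M$ would be $F(z,a+b)$ if it bought all remaining items at price $h$. It would be $G(z,a)$ if it let $B$ be satiated and then bought the rest at price $g_a$. Note that $F(z,k)-F(z,k+1)\ge1$ for all $k\geq 0$.

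The valuations were chosen so that
\begin{equation}\label{eq:identities}
G(\ell,a)=P\ \ (m\le a\le K),\qquad F(\ell,k)=P+\varphi_k\ \ (k\le d+m),\qquad G(\ell,a)=P+\gamma_a\ \ (a\le m).
\end{equation}
Indeed, for $m\le a\le K$ both $Q(a+d)-P$ and $(N-a)g_a$ equal $\lambda(K-a)$, which gives the first identity. For $a\le m$ we have
\[G(\ell,a)-F(\ell,a+d)=(N-a)\Delta_a=\gamma_a-\varphi_{a+d}.\]
The case $a=m$ gives the second identity for $k=d+m$. It then holds for all smaller $k$, because $F(\ell,\cdot)$ and $\varphi$ have the same consecutive differences. The same display now gives the third identity.

Call the pair $(z,a)$, and any node $(z,a,b)$, {\em exceptional} if $z=\ell$ and $m\le a<K$. We have $G(z,a)=G(\ell,a)+(z-\ell)g_a$, and $G(z,a)=Q(a+d)$ for $a\ge K$. Both $\gamma_0,\dots,\gamma_m$ and $g_0,\dots,g_K$ are strictly decreasing, by Claim~\ref{cl:estimates} and its proof. So for $z\ge\ell$,
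\begin{equation}\label{eq:G}
G(z,a)\ge G(z,a+1),\quad\text{with strict inequality unless $(z,a)$ is exceptional.}
\end{equation}

The contest between $M$ and $B$ is governed by the sums
\[S(z,a,b)=\sum_{c=b}^{d-1}X(z,a,c),\qquad\text{where}\quad X(z,a,c)=F(z,a+c)-G(z,a).\]
The sum is zero for $b\ge d$. Let $s=S^+$. The terms $X(z,a,c)$ decrease with $c$, and each grows by $\Delta_a>0$ when $z$ grows by one. Therefore
\begin{equation}\label{eq:sign}
S(z,a,b)\le0\quad\Longrightarrow\quad S(z',a,b')\le0\ \text{ for all } z'\le z \text{ and } b'\ge b.
\end{equation}

\begin{claim}\label{cl:S}
For $a<m$ we have $S(\ell,a,0)=y_a-\gamma_a>0$ and $S(\ell+1,a,1)\le0$. For $m\le a\le K$ we have $S(\ell+1,a,0)\le0$.
\end{claim}
\begin{proof}
Let $a<m$. By~\eqref{eq:identities}, $S(\ell,a,0)=\Phi_a-d\gamma_a=y_a-\gamma_a$. Removing the first term leaves $S(\ell,a,1)=y_a-\varphi_a$. By Claim~\ref{cl:estimates}(a,b),
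\[S(\ell+1,a,1)=y_a-\varphi_a+(d-1)\Delta_a\le\frac d4-\Big(\frac d2-1\Big)+\frac{d-1}8<0.\]
For $m\le a\le K$ we have $S(\ell+1,a,0)=\sum_{c=0}^{d-1}\big(F(\ell,a+c)-P+\Delta_a\big)$. At $a=m$ this is $-t+d\Delta_m<0$. Each increment of $a$ lowers $F(\ell,a+c)$ by at least $1$, and raises $\Delta_a$ by at most $1$ by Claim~\ref{cl:estimates}(c).
\end{proof}

\begin{lemma}\label{lem:upper}
In every equilibrium, at every node $x=(z,a,b)$ with $z\ge\ell$ and $b\le d$,
\begin{align}
\Pi_M(x)&=G(z,a)+s(z,a,b)-s(z,a,b+1),\label{eq:PM}\\
\Pi_A(x)&=V_A(a).\label{eq:PA}
\end{align}
If $x$ is not exceptional, then also
\begin{equation}\label{eq:PB}
\Pi_B(x)=dh-(d-b)g_a-s(z+1,a,b)+s(z,a,b).
\end{equation}
\end{lemma}
\begin{proof}
Observe that the right side of~\eqref{eq:PB} equals $bh$ whenever $S(z,a,b)\ge0$. We use induction on $r(x)$.

Suppose $x$ is a sink. If $b=d$, then $G(z,a)=V_M(z)$ and the formulas hold. If $b\le c<d$, then
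\[X(z,a,c)=Q(a+c)-Q(a+d)+(c-b)h-(d-b)g_a\ge(d-b)\Delta_a>0.\]
So for $b<d$ the right side of~\eqref{eq:PM} is $F(z,a+b)=V_M(z)$, and that of~\eqref{eq:PB} is $bh$, as required. For a non-sink node there are three cases.

\medskip\noindent{\em Case 1: $b=d$.} Here $B$ is satiated, so~\eqref{eq:PB} holds. If $a\ge K$, then $A$ is satiated too, and Lemma~\ref{lem:basic}(d) gives $M$ its largest possible payoff, $Q(a+d)=G(z,a)$. If $a<K$, then by induction and~\eqref{eq:G},
\[w_{AM}=g_a>0,\qquad w_{MA}=g_a+G(z,a)-G(z,a+1)\ge g_a.\]
The price is therefore $g_a$, and $B$ does not win. Buyer~$A$ can win only if $w_{MA}=g_a$. Whichever of $M$ and $A$ wins, $\Pi_M(x)=G(z,a)$ and $\Pi_A(x)=V_A(a)$.

\medskip\noindent{\em Case 2: $b<d$ and $x$ is exceptional.} By Claim~\ref{cl:S} and~\eqref{eq:sign}, the terms involving $s$ in~\eqref{eq:PM} vanish at $x$ and at its children. So $M$ has payoff $P+g_a$ at $x+e_M$, and payoff $P$ at the other two children. Thus every arc leaving $M$ or $A$ has weight $g_a$, and the price is $g_a$. Whoever wins, $\Pi_M(x)=P$ and $\Pi_A(x)=V_A(a)$.

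\medskip\noindent{\em Case 3: $b<d$ and $x$ is not exceptional.} The children $x+e_M$ and $x+e_B$ are not exceptional either. Let $\hat\Pi_M$ and $\hat\Pi_B$ denote the right sides of~\eqref{eq:PM} and~\eqref{eq:PB} at $x$. We suppress the argument $a$ and write $u(z,b)=s(z,b)-s(z,b+1)$. Since the terms $X(z,c)$ decrease with $c$,
\[u(z,b)=\big(X(z,b)+\min(S(z,b+1),0)\big)^+.\]
Hence $u$ is non-negative and weakly increasing in $z$. Also $u(z,b)\ge u(z,b+1)$: if $S(z,b+1)\le0$ then $u(z,b+1)=0$, and otherwise $u(z,b)=X(z,b)>X(z,b+1)\ge u(z,b+1)$. Put
\[q=g_a+u(z+1,b)-u(z,b)\ \ge\ g_a.\]
The induction hypothesis gives $\Pi_M(x+e_M)-q=\hat\Pi_M$ and $\Pi_B(x+e_B)-q=\hat\Pi_B$. Consequently
\begin{align*}
w_{MB}-q&=\hat\Pi_M-\Pi_M(x+e_B)=u(z,b)-u(z,b+1)\ \ge\ 0,\\
w_{BM}-q&=\hat\Pi_B-\Pi_B(x+e_M)=s(z,b)-2s(z+1,b)+s(z+2,b)\ \ge\ 0.
\end{align*}
The second inequality holds because $s(\cdot,b)$ is the positive part of an affine function. The first line is zero if $S(z,b)\le0$, and the second is zero if $S(z,b)\ge0$. So the cycle on $M$ and $B$ has weight exactly $q$. Both arcs leaving $A$ have weight $g_a\le q$. Hence the price is $q$.

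If $M$ wins, then $w_{BM}=q$ by~\eqref{eq:eligible}, and the payoffs are $\hat\Pi_M$, $V_A(a)$ and $\hat\Pi_B$. If $B$ wins, then $w_{MB}=q$ and the payoffs are the same. It remains to show that $A$ is not eligible. Suppose it is. Then $q=g_a$, and both $w_{MA}$ and $w_{BA}$ are at most $q$. By~\eqref{eq:G},
\[\Pi_M(x+e_A)\ \ge\ \Pi_M(x+e_M)-q\ =\ \hat\Pi_M\ \ge\ G(z,a)\ >\ G(z,a+1).\]
So~\eqref{eq:PM} at $x+e_A$ forces $S(z,a+1,b)>0$. By Claim~\ref{cl:S} and~\eqref{eq:sign}, the node $x+e_A$ is then not exceptional, and~\eqref{eq:PB} gives $\Pi_B(x+e_A)=bh$. But $\Pi_B(x+e_B)\ge(b+1)h$ by Lemma~\ref{lem:basic}(b). Thus $w_{BA}\ge h>q$, a contradiction.
\end{proof}

From now on we need only the payoffs at level $\ell$. They follow from Lemma~\ref{lem:upper}, Claim~\ref{cl:S}, \eqref{eq:identities} and~\eqref{eq:sign}.

\begin{corollary}\label{cor:level}
In every equilibrium,
\begin{align*}
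\Pi(\ell,a,0)&=\big(P+y_a,\ V_A(a),\ 0\big)&&\text{for } a<m,\\
\Pi(\ell,a,b)&=\big(P+\gamma_a,\ V_A(a),\ dh-(d-b)g_a\big)&&\text{for } a<m \text{ and } 1\le b\le d,\\
\Pi_M(\ell,a,b)&=P&&\text{for } m\le a\le K \text{ and } b\le d.
\end{align*}
\end{corollary}

\subsection{Two Tools for the Lower Levels}\label{sec:lower}
Call a node {\em free} if $\Pi=(P,V_A(K),dh)$ there. On the equilibrium path from a free node, $A$ and $B$ pay nothing and finish with at least $K$ and $d$ items. Then $M$ finishes with at most $T-K-d$ items, so it pays nothing either. Thus every price from a free node onwards is zero.

\begin{lemma}\label{lem:free}
Let $x=(z,a,b)$ with $z<\ell$, $a\le K$ and $b\le d$. Suppose $\Pi_M(x+e_M)=P$, and $x+e_j$ is free for each unsatiated $j\in\{A,B\}$. Then $x$ is free. In particular, in every equilibrium, all nodes with $z<\ell$, $m\le a\le K$ and $b\le d$ are free.
\end{lemma}
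\begin{proof}
Every cycle contains a buyer $j\in\{A,B\}$. If $j$ is satiated, the arcs leaving $j$ have weight zero. If not, the arcs entering $j$ have weight at most zero, because at $x+e_j$ buyer $M$ receives $P$ and the third buyer receives its largest possible payoff. So $p(x)=0$. By Lemma~\ref{lem:basic}(a,b), $\Pi_A(x)=V_A(K)$, $\Pi_B(x)=dh$ and $\Pi_M(x)\ge P$. The first two equalities leave $M$ at most $T-K-d$ items, so $\Pi_M(x)=P$. The last statement follows by induction on $r(x)$, using Corollary~\ref{cor:level}.
\end{proof}

The second tool describes a round in which $A$ keeps $M$ from winning. Let $H$ be the graph on $\{M,A,B\}$ whose only arcs are $(A,M)$ and $(B,M)$. Its sources are $A$ and $B$.

\begin{lemma}\label{lem:block}
Suppose that $w_{AM}>w_{MA}=\pi\ge0$ at some node.
\begin{enumerate}[(a)]
\item If $\max(0,w_{BM},w_{BA})<\pi$, then the price is $\pi$ and $A$ is the only eligible winner.
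\item If $w_{BM}>\pi$ and $\max(w_{MB},w_{AB},w_{BA})\le\pi$, then the price is $\pi$ and the overbidding graph is $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cycle on $M$ and $A$ has weight $\pi$. In (a), every other cycle passes through $B$, and $\beta_B<\pi$. So the price is $\pi$, and $B$ is not eligible. Nor is $M$, since $w_{AM}>\pi$. In (b), the only arcs of weight above $\pi$ are those of $H$, so the price is $\pi$. All three buyers can reach the cycle on $M$ and $A$ along arcs of weight at least $\pi$, so all three dropout bids equal $\pi$.
\end{proof}

\section{Arbitrary Prices for Any Tie-Breaking Rule}\label{sec:any}
Fix a tie-breaking rule $\tau$. Give $M$ the label $1$. In the graph with arcs $(2,1)$ and $(3,1)$, the rule selects $2$ or $3$. Give the selected label to $A$ and the other to $B$. Then $\tau(H)=A$, so $A$ wins in both cases of Lemma~\ref{lem:block}. This is all that we will use about $\tau$. Write $\Gamma_a=\sum_{j=a}^{m-1}\gamma_j$.

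\begin{lemma}\label{lem:rows}
Suppose $W>\Gamma_0$. Then under $\tau$, for $a\le m$ and $1\le b\le d$,
\[\Pi(\ell-1,a,b)=\big(P,\ V_A(K)-\Gamma_a,\ dh\big).\]
\end{lemma}
\begin{proof}
For $a=m$ this is Lemma~\ref{lem:free}. For $a<m$ we use downward induction on $a+b$. By Corollary~\ref{cor:level},
\[w_{MA}=\gamma_a>0,\qquad w_{AM}=V_A(K)-\Gamma_{a+1}-V_A(a)\ge W-\Gamma_{a+1}>\gamma_a.\]
If $b=d$, then $B$ is satiated and Lemma~\ref{lem:block}(a) applies. If $b<d$, then
\[w_{MB}=w_{AB}=\gamma_a,\qquad w_{BA}=0,\qquad w_{BM}=(d-b)g_a.\]
By Claim~\ref{cl:estimates}(d), $w_{BM}\ne\gamma_a$, so one of the two cases of Lemma~\ref{lem:block} applies. Hence $A$ wins at price $\gamma_a$, which gives the stated payoffs.
\end{proof}

\subsection{Every Non-Negative Sequence}
For the main theorem we take $\ell=2$. At level $1$, buyer $B$ then takes exactly $dh$ out of the gain $y_a$ of buyer $M$. What is left can be any small non-negative number, including zero.

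\begin{theorem}\label{thm:any}
For every tie-breaking rule $\tau$ and all non-negative numbers $p_1,\dots,p_m$, there is a concave three-buyer auction with $O(m^2)$ items whose price trajectory under $\tau$ is $(p_1,\dots,p_m,0,\dots,0)$.
\end{theorem}
\begin{proof}
By rescaling, we may assume $p_1+\dots+p_m\le\frac14$. Choose
\[\ell=2,\qquad h=\frac18,\qquad L=24m(m+1),\qquad d=m+L+1,\qquad R=136d,\qquad y_a=dh+p_{a+1}.\]
These satisfy~\eqref{eq:parameters}, and $T=m+137d+2=O(m^2)$. By Claim~\ref{cl:estimates}, $W>m(m+1)>\Gamma_0$, so Lemma~\ref{lem:rows} applies. Note also that $V_A(K)<Kh<dh$.

\medskip\noindent{\em The nodes $(1,a,0)$ with $a<m$.} Corollary~\ref{cor:level} and Lemma~\ref{lem:rows} give $w_{MB}=dh+p_{a+1}$ and $w_{BM}=dh$. The arcs leaving $A$ have weight at most $V_A(K)<dh$. So the price is $dh$, and $A$ does not win. If $M$ wins, the payoffs are $(P+p_{a+1},V_A(a),0)$. If $B$ wins, then $p_{a+1}=0$ by~\eqref{eq:eligible}, and the payoffs are $(P,V_A(K)-\Gamma_a,0)$. Since $W>\Gamma_0$, in both cases
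\begin{equation}\label{eq:level1}
\Pi_M(1,a,0)=P+p_{a+1},\qquad \Pi_A(1,a,0)\le V_A(K)-\Gamma_a,\qquad\Pi_B(1,a,0)=0.
\end{equation}

\noindent{\em The nodes $(0,a,b)$ with $a\le K$ and $1\le b\le d$.} By Lemmas~\ref{lem:free} and~\ref{lem:rows}, $\Pi_M(1,a,b)=P$ throughout this range. By induction and Lemma~\ref{lem:free}, all of these nodes are free.

\medskip\noindent{\em The nodes $(0,a,0)$ with $a\le m$.} We prove by downward induction on $a$ that
\[\Pi(0,a,0)=\big(P,\ V_A(K)-(p_{a+1}+\dots+p_m),\ dh\big).\]
The node $(0,m,0)$ is free, so this holds for $a=m$. Let $a<m$. Recall that $(0,a,1)$ is free. By~\eqref{eq:level1} and the induction hypothesis,
\[w_{MA}=w_{MB}=p_{a+1},\qquad w_{BM}=dh>p_{a+1},\qquad w_{BA}=0,\qquad w_{AB}\le0.\]
Moreover, $\Gamma_a>\frac14$, so
\[w_{AM}\ \ge\ \Gamma_a-(p_{a+2}+\dots+p_m)\ >\ p_{a+1}.\]
By Lemma~\ref{lem:block}(b), $A$ wins at price $p_{a+1}$. This completes the induction.

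\medskip
Thus $A$ wins the first $m$ items at the prices $p_1,\dots,p_m$. The auction is then at the free node $(0,m,0)$, so all later prices are zero.
\end{proof}

\subsection{Rising Prices in a Constant Fraction of the Rounds}
When the prescribed prices are positive, the extra level is not needed and the auction can be shorter.

\begin{theorem}\label{thm:linear}
Let $\tau$ be a tie-breaking rule, and let $p_1,\dots,p_m>0$ with $\rho=\max_kp_k/\min_kp_k$. There is a concave three-buyer auction with $m+9\lceil8m\rho\rceil+33$ items whose price trajectory under $\tau$ is $(p_1,\dots,p_m,0,\dots,0)$.
\end{theorem}
\begin{proof}
Rescale so that $\min_kp_k=2m$, and choose
\[\ell=1,\qquad d=\lceil8m\rho\rceil,\qquad h=\frac d2,\qquad L=d,\qquad R=8d+32,\qquad y_a=p_{a+1}.\]
These satisfy~\eqref{eq:parameters}, and $T=m+9d+33$. Write $Y_a=\sum_{j=a}^{m-1}y_j$. Then $W>d^2/6>md/4\ge Y_0>\Gamma_0$, so Lemma~\ref{lem:rows} applies.

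We show by downward induction that $\Pi(0,a,0)=(P,V_A(K)-Y_a,dh)$ for $a\le m$. The node $(0,m,0)$ is free. For $a<m$, Corollary~\ref{cor:level} and Lemma~\ref{lem:rows} give
\begin{gather*}
w_{MA}=w_{MB}=y_a,\qquad w_{AM}\ge W-Y_{a+1}>y_a,\qquad w_{BM}=dh>y_a,\\
w_{BA}=0,\qquad w_{AB}=\Gamma_a-Y_{a+1}\le\gamma_a<y_a.
\end{gather*}
By Lemma~\ref{lem:block}(b), $A$ wins at price $y_a$. This completes the induction and gives the trajectory.
\end{proof}

For example, take $1\le p_1<p_2<\dots<p_m\le\frac98$. The first $m$ prices then rise strictly, in an auction with at most $82m+33$ items. Apart from the constant factor, no auction could be shorter.

\section{Prices that do not Depend on Tie-Breaking}\label{sec:all}
In Section~\ref{sec:any} the labels of $A$ and $B$ depended on the rule. We now determine which of these trajectories can be forced in every equilibrium of a single auction.

\begin{theorem}\label{thm:all}
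For non-negative numbers $p_1,\dots,p_m$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a concave three-buyer auction, with more than $m$ items, in which every equilibrium has the price trajectory $(p_1,\dots,p_m,0,\dots,0)$.
\item There are no indices $j<k$ with $p_j=0$ and $p_k>0$.
\end{enumerate}
If all the $p_k$ are positive and $\rho=\max_kp_k/\min_kp_k$, then $O(m^2\rho^3)$ items suffice in (i).
\end{theorem}

\subsection{One Auction for All Equilibria}
The tie between $A$ and $B$ disappears if $B$ is too small to bid in the opening rounds. Such a buyer still has a large effect on the payoff of $M$ at the upper levels, because there its bids must be beaten over many rounds.

\begin{proof}[Proof that (ii) implies (i)]
If all the $p_k$ are zero, give every buyer the zero valuation. Otherwise discard the zeros at the end of the sequence, and assume that all the $p_k$ are positive. (The auction below has more than $R$ items, and $R$ may be increased at will, so the discarded zeros can be accommodated.) Rescale so that $\min_kp_k=2m$, and choose
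\[\ell=1,\qquad d=\lceil8m\rho\rceil,\qquad h=\frac md,\qquad L=d^2,\qquad R=\Big\lceil\Big(2+\frac{4d}m\Big)d^2\Big\rceil,\qquad y_a=p_{a+1}.\]
These satisfy~\eqref{eq:parameters}, and $T=O(m^2\rho^3)$. With $Y_a=\sum_{j=a}^{m-1}y_j$, we have $W>md/3>Y_0$.

Take any equilibrium. We show by downward induction that $\Pi_M(0,a,0)=P$ and $\Pi_A(0,a,0)=V_A(K)-Y_a$ for $a\le m$. The node $(0,m,0)$ is free. For $a<m$, Corollary~\ref{cor:level} gives $w_{MA}=y_a$ and $w_{AM}\ge W-Y_{a+1}>y_a$. The arcs leaving $B$ have weight at most $V_B(T)=m<y_a$. By Lemma~\ref{lem:block}(a), $A$ wins at price $y_a$. This completes the induction and gives the trajectory.
\end{proof}

The equalities among the marginal values of our buyers are convenient for the analysis, but the phenomenon does not depend on them.

\begin{corollary}\label{cor:open}
Let $p_1,\dots,p_m>0$ and $\varepsilon>0$. For some $T$, there is a non-empty open set of three-buyer auctions with positive, strictly decreasing marginal values in which the price trajectory of every equilibrium is within $\varepsilon$ of $(p_1,\dots,p_m,0,\dots,0)$ in every round.
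\end{corollary}
\begin{proof}
Let $I$ be the auction just constructed. It is a limit of auctions with positive, strictly decreasing marginal values, so it suffices to prove the conclusion for all auctions near $I$. If this fails, there are auctions $I_n\to I$, each with an equilibrium that has some price more than $\varepsilon$ from its target. There are finitely many histories, so we may assume that all these equilibria choose the same winner after every history. Dropout bids are continuous functions of the arc weights. By induction from the sinks, all payoffs and prices therefore converge, and condition~\eqref{eq:eligible} holds in the limit. This gives an equilibrium of $I$ with some price at least $\varepsilon$ from its target, a contradiction.
\end{proof}

\subsection{A Zero Price can be Made to Persist}
That (i) implies (ii) is immediate from the next theorem, which is a remnant of the declining price anomaly for three buyers. The equilibrium that it provides chooses its winners node by node, and need not come from a single rule $\tau$.

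\begin{theorem}\label{thm:persist}
Every concave three-buyer auction has an equilibrium with the following property: if the last price is zero, then no positive price comes after a zero price.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{sec:basic}. Let $\xi(x)=\sum_j\delta_j(x)-r(x)$ be the {\em excess demand} at $x$. It is unchanged when an unsatiated buyer wins. If $\xi(x)\le0$, then Lemma~\ref{lem:basic}(d) gives every buyer $i$ the payoff $V_i(T)$, so all prices from $x$ onwards are zero in any equilibrium.

Now consider a node $x$ with $\xi(x)\ge1$, and a buyer $i$ with $\sigma_i(x)\ge0$. Since $\delta_i(x)=\sigma_i(x)+\xi(x)$, buyer $i$ is unsatiated and $\psi_i(x)<V_i(T)$. We say that such a node is
\begin{itemize}
\item {\em $i$-tight} if $\Pi_i(x)=\psi_i(x)$;
\item {\em $i$-free} if it is $i$-tight and $\Pi_j(x)=V_j(T)$ for both buyers $j\ne i$;
\item {\em $i$-safe} if $\sigma_i(x)\ge1$ and $x+e_i$ is $i$-tight.
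\end{itemize}
From an $i$-free node, the rivals of $i$ become satiated and pay nothing. So $i$ wins at most $\sigma_i(x)$ more items and pays nothing either. Thus all prices from an $i$-free node onwards are zero.

We will choose the winners from the sinks upwards so that
\begin{equation}\label{eq:safe}
\text{every $i$-safe node is $i$-free, for each buyer $i$.}
\end{equation}
Fix a node $x$, and suppose this has been achieved at all nodes with fewer items remaining.

\medskip\noindent{\em Step 1. Suppose $y$ is $i$-tight, $r(y)<r(x)$, and $i$ has an unsatiated rival at $y$. Then $y+e_j$ is $i$-tight for some unsatiated $j\ne i$.}

We use induction on $r(y)$. The node $y$ is not a sink, because $\sigma_i(y)\ge0$ and a rival is unsatiated. If $p(y)>0$, the statement follows from Lemma~\ref{lem:basic}(c,d). If $p(y)=0$, then $\Pi_i(y+e_i)\le\psi_i(y)$ by Lemma~\ref{lem:basic}(a). As $\Pi_i(y+e_i)\ge V_i(y_i+1)>V_i(y_i)$, we must have $\sigma_i(y)\ge1$. So $y+e_i$ is $i$-tight, by Lemma~\ref{lem:basic}(d). By induction, $y+e_i+e_j$ is $i$-tight for some unsatiated $j\neq i$. This says that $y+e_j$ is $i$-safe. By~\eqref{eq:safe} it is $i$-free, and hence $i$-tight.

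\medskip\noindent{\em Step 2. If $x$ is $i$-safe, then some eligible winner makes $x$ an $i$-free node.}

If both rivals of $i$ are satiated, then any eligible winner will do, by Lemma~\ref{lem:basic}(b,d). Otherwise apply Step~1 to $x+e_i$. It gives an unsatiated $j\ne i$ such that $x+e_j$ is $i$-safe, and therefore $i$-free. Let $k$ be the third buyer. Then $w_{ij}=0$ and $w_{kj}\le0$, so no cycle of positive weight passes through $j$. If $k$ is satiated, then $w_{ki}=0$. If not, then $w_{ik}=\psi_i(x)-\Pi_i(x+e_k)\le0$ by Lemma~\ref{lem:basic}(d). So no cycle has positive weight. Hence $p(x)=0$, buyer $j$ is eligible, and choosing $j$ makes $x$ an $i$-free node.

\medskip\noindent{\em Step 3. The node $x$ is $i$-safe for at most one buyer $i$.}

Suppose it is $i$-safe and $i'$-safe, where $i\ne i'$. Both buyers are unsatiated. As in Step~2, there are buyers $j\ne i$ and $j'\ne i'$ such that $x+e_j$ is $i$-free and $x+e_{j'}$ is $i'$-free. If $j=i'$, then $\Pi_{i'}(x+e_{i'})=V_{i'}(T)>\psi_{i'}(x)$, so $x$ is not $i'$-safe. Thus $j\ne i'$, and likewise $j'\ne i$. So $j=j'$ is the third buyer. But then $\Pi_i(x+e_j)$ equals both $\psi_i(x)$ and $V_i(T)$, a contradiction.

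\medskip
By Steps~2 and~3, we can choose the winner at $x$ so that~\eqref{eq:safe} holds there too. This defines the equilibrium.

Finally, suppose that the last price is zero, and let $x$ be a node on the equilibrium path with $p(x)=0$. We must show that all later prices are zero, and we may assume $\xi(x)\ge1$. The last price is the second highest marginal value, so two buyers are satiated before the last round. Let $i$ be the other buyer. Then $\sigma_i(x)\ge1$, and $i$ wins at most $\sigma_i(x)$ items from $x$ onwards. By Lemma~\ref{lem:basic}(d,a),
\[\psi_i(x)\ \le\ \Pi_i(x+e_i)\ \le\ \Pi_i(x)\ \le\ \psi_i(x).\]
So $x$ is $i$-safe. By~\eqref{eq:safe} it is $i$-free, and all later prices are zero.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
With two buyers, prices in a full information sequential auction never rise. With three concave buyers, the opening prices can be any non-negative numbers, under any tie-breaking rule. Any positive numbers can even be forced in all equilibria at once.

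Our auctions end with a long run of zero prices, and we have not characterized the trajectories of a given length $T$. Two questions about that run remain open. Do $O(m)$ items suffice for every sequence in Theorem~\ref{thm:any}? Can prices rise in a $1-o(1)$ fraction of the rounds? We also do not know whether Theorem~\ref{thm:persist} holds without its assumption on the last price.

\end{document}
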